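\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }
{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\LL}{{\mathbf L}}

\begin{document}
\title{B-fields and Hitchin's five-dimensional functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of Hitchin's description of the critical
points of his invariant functional on a five-manifold. After a B-field
transformation the integrand is the square root of a trilinear expression
$\omega(Y_1,Y_2)$, and varying its three arguments gives the three equations of
the theorem. No representation theory is needed.
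\end{abstract}

\section{Introduction}

A variational problem with a large symmetry group can be solved on a slice for
the group, since variations along the orbits contribute nothing. We apply this
to the functional which Hitchin attached in \cite{H} to a pair
$\rho=(\rho_1,\rho_2)$ of closed even forms on a five-manifold. His structure
theorem \cite[Theorem 5]{H} says that a critical point with non-zero component
in degree zero amounts to a closed $2$-form, a volume form, and two commuting
vector fields which preserve them and satisfy a normalization. (Numbers refer
to the arXiv version.)

The proof in \cite{H}, the only one we know of, begins with the stabilizer of
$\rho$, a product of split $G_2$ with $SL(2,\R)$. The spin representation is
decomposed under this group, the derivative of the functional is identified
with the action of a Clifford volume element, and that action is converted back
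into exterior algebra. The forms are normalized by a B-field at the end. We
normalize first and differentiate afterwards. The stabilizer, the decomposition
and the volume element then never appear. What remains is the evaluation of a
quartic (Proposition \ref{quartic}) and a first variation with three terms
(Theorem \ref{main}). These two proofs, with the definitions of Sections
\ref{setting} and \ref{five}, are the whole argument.

Two further results of \cite{H} are treated briefly, and the main proof uses
neither. Section \ref{triple} obtains the three Courant-commuting sections of
$T\oplus T^*$, again without the stabilizer. Section \ref{skew} proves the other
theorem of \cite{H}, on skew torsion, by a single expansion; there the idea is
already in the literature and we claim no novelty.

\section{Generalized geometry}

\subsection{The basic setting}\label{setting}

We keep the conventions of \cite{H}. For $u=X+\xi$ and $v=Y+\eta$ in
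$T\oplus T^*$, and a form $\varphi$, put
$$(u,v)=\frac{1}{2}(\xi(Y)+\eta(X)),\qquad
u\cdot\varphi=i_X\varphi+\xi\wedge\varphi.$$
A $2$-form $B$ acts on forms by exterior multiplication by $e^B$, and on
$T\oplus T^*$ by the orthogonal map $e^Bu=u+i_XB$. The Leibniz rule for $i_X$
gives
\begin{equation}
u\cdot(e^B\varphi)=e^B\left((e^Bu)\cdot\varphi\right).
\label{cliff}
\end{equation}
In Sections \ref{skew} and \ref{triple} we shall also need the Courant bracket,
which can be written
\begin{equation}
[u,v]=\LL_uv-d(u,v),\qquad \LL_uv=[X,Y]+\Lie_X\eta-i_Yd\xi.
\label{courant}
\end{equation}

\subsection{Connections with skew torsion}\label{skew}

Let $E$ be obtained by gluing copies of $T\oplus T^*$ with closed $2$-forms, as
happens for a gerbe with connective structure, and let $V\subset E$ be a maximal
positive definite subbundle. Locally $V$ is the graph of a bilinear form $C=g+B$
with $g$ symmetric and $B$ skew. The Riemannian metric $g$ and the $3$-form
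$H=dB$ are global, and the lifts of a vector field to $V$ and $V^{\perp}$ are
$$X^+=X+C(X,\cdot\,),\qquad X^-=X-C(\,\cdot\,,X).$$

\begin{thm} {\rm \cite[Theorem 2]{H}} We have
$[X^-,Y^+]-[X,Y]^-=2g\nabla_XY$, where $\nabla$ is a metric connection whose
torsion $\tau$ is skew, with $g\tau(X,Y)=-i_Xi_YH$.
\end{thm}

\begin{prf} Since $(X^-,Y^+)=0$, formula (\ref{courant}) shows that the left
hand side is the $1$-form whose value on $Z$ is
$$\begin{array}{c}
XC(Y,Z)+YC(Z,X)-ZC(Y,X)\\[3pt]
{}+C(Z,[X,Y])-C(Y,[X,Z])-C([Y,Z],X).
\end{array}$$
With $g$ in place of $C$ this is Koszul's formula for $2g(\nabla^0_XY,Z)$, where
$\nabla^0$ is the Levi-Civita connection. With $B$ in place of $C$ it is the
formula for $dB(X,Y,Z)$. So
$\nabla_XY=\nabla^0_XY+\frac{1}{2}g^{-1}H(X,Y,\cdot\,)$, which has the stated
properties because $H$ is skew.
\end{prf}

\begin{rmk} The Koszul formula for $g+B$ was derived from the bracket by
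Jur\v{c}o, Khoo, Schupp and Vysok\'y \cite{JKSV}. A version of the calculation
in coordinates is in \cite[Section 2.3]{HL}.
\end{rmk}

\section{The functional in five dimensions}\label{five}

\subsection{The quartic}

From now on $M$ is a connected oriented $5$-manifold. In this subsection we work
at one point. The Mukai pairing of an odd form $\psi$ with an even form
$\varphi$ is
$$\langle\psi,\varphi\rangle=[\psi\wedge(\varphi_0-\varphi_2+\varphi_4)]_5
\in\Lambda^5T^*,$$
where the subscripts are degrees. Multiplying $\varphi$ by $e^B$ multiplies
$\varphi_0-\varphi_2+\varphi_4$ by $e^{-B}$, so the pairing is invariant under
B-fields. Following \cite{H}, define
$Q(\varphi)\in(T\oplus T^*)\otimes\Lambda^5T^*$ and, for a pair
$\rho=(\rho_1,\rho_2)$ of even forms, $f(\rho)\in(\Lambda^5T^*)^2$ by
$$(Q(\varphi),u)=\langle u\cdot\varphi,\varphi\rangle,\qquad
f(\rho)=(Q(\rho_1),Q(\rho_2)).$$
From (\ref{cliff}) we get
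\begin{equation}
Q(e^B\varphi)=e^{-B}Q(\varphi),\qquad f(e^B\rho)=f(\rho).
\label{binv}
\end{equation}

Given a volume form $\mu$, every $4$-form is uniquely $i_Y\mu$ for a vector $Y$.
For a $1$-form $\xi$ and a $2$-form $\omega$ we have the elementary identities
\begin{equation}
\xi\wedge i_Y\mu=\xi(Y)\mu,\qquad \omega\wedge i_Yi_X\mu=\omega(X,Y)\mu.
\label{wedge}
\end{equation}

\begin{prp}\label{quartic} If $\rho_1=c+\omega+i_{Y_1}\mu$ and
$\rho_2=1+i_{Y_2}\mu$, where $c$ is a scalar and $\omega$ a $2$-form, then
\begin{equation}
f(\rho)=-8\,\omega(Y_1,Y_2)\,\mu^2.
\label{key}
\end{equation}
Moreover $f$ is invariant under the action of $SL(2,\R)$ on all pairs.
\end{prp}

\begin{prf} By (\ref{wedge}),
$\langle(X+\xi)\cdot\rho_2,\rho_2\rangle=2\xi(Y_2)\mu$, which means that
$Q(\rho_2)=4Y_2\otimes\mu$. Using (\ref{wedge}) again,
$$f(\rho)=4\langle i_{Y_2}\rho_1,\rho_1\rangle\mu
=4\left(i_{Y_2}\omega\wedge i_{Y_1}\mu-\omega\wedge i_{Y_2}i_{Y_1}\mu\right)\mu
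=-8\,\omega(Y_1,Y_2)\,\mu^2.$$

This expression is unchanged by $\rho_1\mapsto\rho_1+t\rho_2$. Any $\rho_2$ with
non-zero scalar part is brought to the above shape by a scaling and a B-field.
So by (\ref{binv}) and homogeneity $f(\rho_1+t\rho_2,\rho_2)=f(\rho_1,\rho_2)$
for all such $\rho_2$, and by continuity for every $\rho_2$. As $f$ is symmetric
in $\rho_1,\rho_2$, it is also unchanged by $\rho_2\mapsto\rho_2+t\rho_1$, and
these shears generate $SL(2,\R)$.
\end{prf}

\begin{rmk} Removing the degree two part of a spinor by $e^B$ is a classical
device (see \cite{I}). Formula (\ref{key}) is implicit in \cite{H}, where it
serves to fix the constant $-1/8$. Our point is that the differential equations
also follow from it.
\end{rmk}

\subsection{The variational problem}

Call $\rho\in\Omega^{ev}\otimes\R^2$ {\it stable} if $f(\rho)$ is nowhere zero.
In \cite{H} the word means that $\rho$ lies pointwise in an open orbit of
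$Spin(5,5)\times GL(2,\R)$. The two conditions agree, since the open orbit of
the complexified representation is the complement of the zero set of its quartic
relative invariant \cite[\S 7, I, (20)]{SK}. We quote this only to match the
definitions.

A stable $\rho$ determines a positive volume form $\phi(\rho)$ and a sign
$s=\pm1$ by
$$f(\rho)=s\,\phi(\rho)^2.$$
Hitchin takes $s=1$; both signs can be handled together. The functional is the
integral of $\phi(\rho)$, and the pair of odd forms $\hat\rho$ is defined by the
pointwise derivative
$$D\phi(\dot\rho)=\langle\hat\rho_2,\dot\rho_1\rangle
-\langle\hat\rho_1,\dot\rho_2\rangle.$$
A {\it solution} is a stable $\rho$ with $d\rho=0=d\hat\rho$. By Stokes'
theorem, $d\hat\rho=0$ if and only if
\begin{equation}
\int_M D\phi(d\beta)=0\quad
\mbox{for all compactly supported }\beta\in\Omega^{od}\otimes\R^2.
\label{crit}
\end{equation}
In particular $M$ need not be compact. Constant matrices in $SL(2,\R)$ and
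closed B-fields preserve $f$ and commute with $d$, so they take solutions to
solutions.

\subsection{The geometrical structure}

We can now prove the structure theorem, in both directions.

\begin{thm}\label{main} {\rm \cite[Theorem 5]{H}} A solution with non-zero
component in degree zero can be transformed by $SL(2,\R)$ and a closed B-field
into
\begin{equation}
\rho_1=\omega+i_{Y_1}\phi,\qquad \rho_2=1+i_{Y_2}\phi,
\label{slice}
\end{equation}
where
\begin{itemize}
\item $\omega$ is a closed $2$-form and $\phi$ a positive volume form,
\item the vector fields $Y_1,Y_2$ commute and preserve both $\omega$ and $\phi$,
\item $\omega(Y_1,Y_2)=-s/8$.
\end{itemize}
Conversely, any such data define a solution by {\rm (\ref{slice})}. In either
direction $\phi$ is the invariant volume form $\phi(\rho)$.
\end{thm}

\begin{prf} The degree zero component of a closed $\rho$ is a constant vector in
$\R^2$. If it is non-zero, $SL(2,\R)$ moves it to $(0,1)$. The degree two part
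$B$ of $\rho_2$ is closed, and applying $e^{-B}$ removes it. This gives
(\ref{slice}) with $\phi=\phi(\rho)$.

Now take any pair of the shape (\ref{slice}). It is closed exactly when
$d\omega=0$ and $\Lie_{Y_1}\phi=\Lie_{Y_2}\phi=0$. By (\ref{key}), it satisfies
$f(\rho)=s\phi^2$ exactly when $\omega(Y_1,Y_2)=-s/8$. Assuming these
conditions, we must show that (\ref{crit}) holds if and only if $Y_1,Y_2$
commute and preserve $\omega$.

Let $\dot\rho=d\beta$. The degree two part of $\dot\rho_2$ is $d\xi$ for a
compactly supported $1$-form $\xi$. Replacing $\beta$ by $\beta-\xi\wedge\rho$
subtracts $d\xi\wedge\rho$ from $\dot\rho$. This removes that part, and it
leaves $D\phi(\dot\rho)$ unchanged because $\phi(e^{t\,d\xi}\rho)=\phi(\rho)$.
So it is enough to test (\ref{crit}) on the variations
$$\dot\rho_1=\dot\omega+i_{\dot Y_1}\phi,\qquad \dot\rho_2=i_{\dot Y_2}\phi,$$
in which $\dot\omega$, $i_{\dot Y_1}\phi$, $i_{\dot Y_2}\phi$ are the exterior
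derivatives of three arbitrary compactly supported forms. Along
$\rho+t\dot\rho$ we can apply (\ref{key}) with $\mu=\phi$ held fixed.
Differentiating its square root and using (\ref{wedge}),
\begin{eqnarray*}
D\phi(\dot\rho)&=&-4s\left(\dot\omega(Y_1,Y_2)+\omega(\dot Y_1,Y_2)
+\omega(Y_1,\dot Y_2)\right)\phi\\
&=&-4s\left(\dot\omega\wedge i_{Y_2}i_{Y_1}\phi
-i_{Y_2}\omega\wedge i_{\dot Y_1}\phi
+i_{Y_1}\omega\wedge i_{\dot Y_2}\phi\right).
\end{eqnarray*}
By Stokes' theorem, (\ref{crit}) is therefore equivalent to
$$d(i_{Y_2}i_{Y_1}\phi)=0,\qquad d(i_{Y_2}\omega)=0,\qquad d(i_{Y_1}\omega)=0.$$
Since $Y_1,Y_2$ preserve $\phi$ and $\omega$ is closed, Cartan's formula
identifies the three left hand sides with $i_{[Y_2,Y_1]}\phi$,
$\Lie_{Y_2}\omega$ and $\Lie_{Y_1}\omega$.
\end{prf}

\begin{rmk} For $s=1$ the third condition is Hitchin's $\omega(Y_1,Y_2)=-1/8$.
Changing the sign of $\omega$ exchanges the two cases.
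\end{rmk}

\subsection{The commuting triple}\label{triple}

Finally we recover \cite[Proposition 4]{H}, which makes no assumption on the
degree zero component. For a stable $\rho$ and $z\in\R$ write
$$Q(\rho_1+z\rho_2)=v(z)\otimes\phi(\rho),\qquad v(z)=v_1+2zh+z^2v_2.$$
Hitchin observes that for a solution these sections generate symmetries of
$\rho$. We use this to show that they commute. Similar reasoning with spinor
bilinears is familiar in supergravity (see for example \cite{CS}).

\begin{prp} For any solution, the sections $v_1,h,v_2$ of $T\oplus T^*$ are
pointwise independent, have constant inner products, and Courant-commute.
\end{prp}

\begin{prf} Since $f$ is $SL(2,\R)$-invariant and quadratic in each argument,
$$f(\rho_1+w\rho_2,\rho_1+z\rho_2)=(z-w)^2f(\rho),$$
that is, $(v(w),v(z))=s(z-w)^2$. So $(v_1,v_2)=s$, $(h,h)=-s/2$ and the other
inner products vanish. This proves the first two assertions.

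We need two algebraic facts. The first is the Fierz identity
$Q(\varphi)\cdot\varphi=0$. It holds for $\varphi=1+i_Y\mu$, where
$Q(\varphi)=4Y\otimes\mu$, and hence for all even $\varphi$ by (\ref{cliff}),
(\ref{binv}), scaling and continuity. The second is the symmetry in
$\varphi,\varphi'$ of
$$\begin{array}{rcl}
\langle(X+\xi)\cdot\varphi,\varphi'\rangle&=&
i_X\varphi_2\wedge\varphi'_4+i_X\varphi'_2\wedge\varphi_4\\[3pt]
&&{}+\xi\wedge(\varphi_0\varphi'_4-\varphi_2\wedge\varphi'_2+\varphi'_0\varphi_4),
\end{array}$$
where we have expanded using $i_X(\varphi_4\wedge\varphi'_2)=0$.

The first fact gives $v_1\cdot\rho_1=0$. By the second, differentiating
$s\phi^2=(Q(\rho_1),Q(\rho_2))$ with respect to $\rho_2$ gives
$\hat\rho_1=-s\,v_1\cdot\rho_2$. For a solution we therefore have
$d(v_1\cdot\rho)=0$, or, with $v_1=X+\xi$,
$$\Lie_X\rho+d\xi\wedge\rho=0.$$
If $F_t$ is the local flow of $X$, this says that $e^{t\,d\xi}F_t^*\rho$ has
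zero derivative at $t=0$. The section $v(z)$ is a smooth pointwise function of
$\rho$, and by (\ref{binv}) its value on this family is $e^{-t\,d\xi}F_t^*v(z)$.
Differentiating at $t=0$ gives $\LL_{v_1}v(z)=0$.

The same argument for the solution $(\rho_1+w\rho_2,\rho_2)$ gives
$\LL_{v(w)}v(z)=0$ for all $w,z$. As the inner products are constant,
(\ref{courant}) yields $[v(w),v(z)]=0$, and we compare coefficients.
\end{prf}

\end{document}
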